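\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Loop}{\mathfrak{L}}
\newcommand{\ot}{\otimes}
\newcommand{\add}{\dotplus}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Alt}{Alt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

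\title{An elementary proof of the classification of classical twists\\ on a loop algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin and Maximov classified the classical twists of the standard Lie bialgebra structure on a twisted loop algebra by Belavin--Drinfeld quadruples modulo diagram automorphisms. Their proof rests on the Belavin--Drinfeld classification of trigonometric $r$-matrices and on sheaves of Lie algebras over a nodal cubic. We give a direct proof that uses neither. A twist determines two subalgebras of the loop algebra. An induction on codimension moves them into opposite Borel subalgebras, and the quadruple can then be read off from the simple root vectors. The same argument classifies the twists of parabolic subalgebras.
\end{abstract}

\section{Introduction}

A Lie bialgebra structure on a Lie algebra $L$ is a $1$-cocycle $\delta\colon L\to L\ot L$ whose transpose is a Lie bracket on the dual space. Such structures are the first-order data of quantum groups \cite{Dr}. A \emph{classical twist} of $\delta$ is a skew-symmetric tensor $t\in L\ot L$ with
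\begin{equation}\label{eq:twist}
\CYB(t)\coloneqq[t^{12},t^{13}]+[t^{12},t^{23}]+[t^{13},t^{23}]=\Alt((\delta\ot1)t),
\end{equation}
where $\Alt$ is the sum over the three cyclic permutations of the factors. It gives another Lie bialgebra structure, $\delta_t(x)\coloneqq\delta(x)+[x\ot1+1\ot x,t]$.

Let $\g$ be a finite-dimensional simple complex Lie algebra and $\sigma$ an automorphism of $\g$ of finite order $m$. The loop algebra
\[
\Loop=\Loop^\sigma\coloneqq\{x\in\g[z,z^{-1}]\mid x(e^{2\pi i/m}z)=\sigma(x(z))\}
\]
is a Lie algebra over $O\coloneqq\CC[z^m,z^{-m}]$. Its $O$-linear automorphisms are called \emph{regular equivalences}. As a subquotient of an affine Kac--Moody algebra, $\Loop$ inherits a standard Lie bialgebra structure $\delta_0$. Two twisted versions $\delta_s$ and $\delta_t$ of $\delta_0$ are \emph{regularly equivalent} if $\delta_t\phi=(\phi\ot\phi)\delta_s$ for a regular equivalence $\phi$. Each Belavin--Drinfeld (BD) quadruple $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$ gives an explicit twist $t_Q$, and hence a structure $\delta_Q$ (see Section~\ref{sec:main}). Our purpose is to give a short proof of the main theorem of Abedin and Maximov \cite{AM}.

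\begin{maintheorem}\label{thm:A}
The map $Q\mapsto\delta_Q$ induces a bijection from BD quadruples, modulo automorphisms of the Dynkin diagram of $\Loop$, onto the regular equivalence classes of twisted versions of $\delta_0$.
\end{maintheorem}

Their classification for the parabolic subalgebra $\p^S_+$, attached to a proper subset $S$ of the simple roots, takes only a few more lines.

\begin{maintheorem}\label{thm:B}
Up to regular equivalences preserving $\p^S_+$, the classical twists in $\p^S_+\ot\p^S_+$ correspond bijectively to BD quadruples with $\Gamma_1\subseteq S$, modulo diagram automorphisms preserving $S$.
\end{maintheorem}

The proof in \cite{AM} turns a twist into a solution of the classical Yang--Baxter equation with spectral parameters and applies the classification of trigonometric solutions by Belavin and Drinfeld \cite{BD1}. This yields only a holomorphic equivalence. To obtain a regular one, both solutions are realized by sheaves of Lie algebras on a nodal cubic \cite{BG,AB}, and a formal equivalence is extended to an isomorphism of sheaves. Later work gave a geometric proof of the Belavin--Drinfeld trichotomy \cite{Ab} and treated topological Lie bialgebras \cite{AMSZ}, referring to \cite{BD1} for the list of trigonometric solutions. We know of no earlier proof of Theorem~\ref{thm:A} for general $\g$ and $\sigma$ that is independent of that list.

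Our argument stays inside $\Loop$ and treats all $\g$ and $\sigma$ at once. It assumes only the textbook facts stated in Section~\ref{sec:prelim}. After a twist has been rewritten as a linear operator $R$ on $\Loop$, there are three steps.
\begin{itemize}
\item For large $k$, the spaces $K_+=\im(R-1)^k$ and $K_-=\im R^k$ are coisotropic subalgebras. They span $\Loop$, and the quotients $K_\pm/K_\pm^\perp$ are solvable (Lemma~\ref{lem:K}).
\item If $K_+$ is not contained in the standard Borel subalgebra $\B_+$, then some element of $K_+\setminus\B_+$ lies in a proper standard parabolic subalgebra. Conjugation in its finite-dimensional Levi factor lowers $\dim K_+/(K_+\cap\B_+)$ (Lemma~\ref{lem:descent}). In this way we reach $K_\pm\subseteq\B_\pm$. Only finitely many exponentials of root vectors are used, so the equivalence is regular by construction.
\item Once $K_\pm\subseteq\B_\pm$, the Cayley transform $R(R-1)^{-1}$ sends each simple root vector to a multiple of another one, or to zero. This gives the quadruple (Lemma~\ref{lem:triangular}).
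\end{itemize}

The first and third steps adapt the algebraic method of Belavin and Drinfeld \cite{BD1,BD2}, to whom the use of generalized eigenspaces, of the Cayley transform and of fixed vectors of automorphisms is due. See also \cite{STS} for the operator form of the Yang--Baxter equation, and \cite{BuG} for the same eigenspace decomposition for Rota--Baxter operators in finite dimension. The operators $R_t$ and $R_Q$ below, and the associated subalgebras of $\Loop\times\Loop$, appear in \cite{AM}. Our treatment of uniqueness, including Lemma~\ref{lem:diagram}, follows the idea used there.

The simplification comes from the second step. Its conclusion is a relative of the Peterson--Kac conjugacy theorem and the Birkhoff decomposition \cite{PK}, and of Stolin's results on maximal orders \cite{St}. The latter are used in \cite{AM} for a separate treatment of existence when $\g=\mathfrak{sl}(n,\CC)$ and $\sigma=\mathrm{id}$. We use none of these results. Our induction is modelled on the classical proof that Borel subalgebras are conjugate \cite[\S16.4]{Hu}, and the parabolic subalgebra is found by means of Kostant's cyclic elements \cite{Ko}.

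\section{Preliminaries}\label{sec:prelim}

This section lists the standard results that we use. The ground field is $\CC$, the symbol $\add$ denotes a direct sum of vector spaces, and $a\wedge b\coloneqq a\ot b-b\ot a$.

\subsection{Finite-dimensional Lie algebras}

The following facts can be found in \cite{Hu,Bo}.
\begin{itemize}
\item[(F1)] A Lie algebra of matrices on which the form $\tr(xy)$ vanishes is solvable (Cartan's criterion).
\item[(F2)] Let $\fl$ be reductive, and let $\fb,\fb'$ be Borel subalgebras containing the same Cartan subalgebra. Fix inner automorphisms representing the elements of the Weyl group. Every solvable subalgebra of $\fl$ is mapped into $\fb$ by some $nu$, where $n$ is one of these representatives and $u$ is a product of automorphisms $e^{\ad x}$ with $x$ a root vector in $\fb'$. This combines the conjugacy of Borel subalgebras with the Bruhat decomposition.
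\item[(F3)] Every automorphism of a semisimple Lie algebra is the product of an inner automorphism and one that permutes a given set of simple coroots.
\end{itemize}
The next lemma is also classical \cite{BM,Ja}. We recall a short proof.

\begin{lemma}\label{lem:fixed}
A finite-dimensional Lie algebra having an automorphism $\theta$ with $1-\theta$ invertible is solvable.
\end{lemma}

\begin{proof}
Otherwise, after dividing by the radical, we may assume that the algebra is semisimple and non-zero. Let $G$ be its group of inner automorphisms. The map $G\to G$, $g\mapsto g\theta g^{-1}\theta^{-1}$, has differential $1-\theta$ at the identity. Hence the conjugates of $\theta$ fill a neighbourhood of $\theta$ in the connected manifold $G\theta$. The analytic function $\tau\mapsto\det(1-\tau)$ is therefore a non-zero constant on $G\theta$. But by (F3) some element of $G\theta$ fixes the sum of the simple coroots, a contradiction.
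\end{proof}

\subsection{Loop algebras}

Let $\kappa$ be the Killing form of $\g$. For $x,y\in\Loop$ let $B(x,y)$ be the constant term of
\begin{equation}\label{eq:killing}
\kappa(x(z),y(z))=\tr_O(\ad x\,\ad y).
\end{equation}
The equality holds because $\Loop$ has an $O$-basis that is also a $\CC[z,z^{-1}]$-basis of $\g[z,z^{-1}]$. The form $B$ is symmetric, invariant and non-degenerate. Orthogonal complements and adjoints refer to $B$.

Fix a Cartan subalgebra $\h$ of the fixed-point algebra of $\sigma$. For $\alpha\in\h^*$ and $k\in\ZZ$, let $\Loop_{(\alpha,k)}$ be the subspace of $\Loop\cap z^k\g$ on which $\h$ acts with weight $\alpha$. A pair $(\alpha,k)\neq(0,0)$ with $\Loop_{(\alpha,k)}\ne0$ is a \emph{root}, and it is \emph{real} if $\alpha\neq0$. Only finitely many weights $\alpha$ occur. So for a real root vector $x$ the operator $\ad x$ is nilpotent, and $e^{\ad x}$ is a regular equivalence. We need the following structure theory; see \cite[Chapters 1, 4, 8 and Lemma 3.8]{Kac} and \cite[Section X.5]{He}.
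\begin{itemize}
\item[(L1)] We have $\Loop_{(0,0)}=\h$. The form $B$ pairs $\Loop_{(\alpha,k)}$ non-degenerately with $\Loop_{(-\alpha,-k)}$ and trivially with all the other spaces. There are linearly independent \emph{simple roots} $\widetilde\alpha_i=(\alpha_i,s_i)$, $i\in I$, such that every root is a sum of simple roots or the negative of such a sum. Accordingly $\Loop=\N_-\add\h\add\N_+$. The root spaces of $\widetilde\alpha_i$ and $-\widetilde\alpha_i$ are lines $\CC e_i$ and $\CC f_i$. The $e_i$ generate $\N_+$ and the $f_i$ generate $\N_-$. We normalize $B(e_i,f_i)=1$, so that $[e_i,f_j]=\delta_{ij}h_i$, where $h_i\in\h$ is dual to $\alpha_i$ under $B$.
\item[(L2)] The $h_i$ span $\h$, and $\sum_i a_ih_i=0$ for some positive integers $a_i$. Moreover $B(h_i,h_i)>0$, and $B(h_i,h_j)\le0$ for $i\ne j$. The numbers $2B(h_i,h_j)/B(h_i,h_i)$ form an indecomposable Cartan matrix of affine type. The derived algebra of the corresponding Kac--Moody algebra, modulo its centre, is $\Loop$, with Chevalley generators $e_i$ and $\bar f_i\coloneqq2f_i/B(h_i,h_i)$.
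\item[(L3)] For $S\subsetneq I$ let $\fl^S$ be the sum of $\h$ and the root spaces whose roots lie in the span of $\{\widetilde\alpha_i\}_{i\in S}$. It is a finite-dimensional reductive Lie algebra with Cartan subalgebra $\h$ and linearly independent simple roots $\alpha_i$, $i\in S$. Its derived algebra $\mathfrak S^S$ is generated by the $e_i,f_i$ with $i\in S$.
\item[(L4)] The automorphism $n_i\coloneqq e^{\ad e_i}e^{-\ad\bar f_i}e^{\ad e_i}$ preserves $\h$ and permutes the root spaces according to the $i$-th simple reflection. In particular, it sends opposite root spaces to opposite root spaces.
\end{itemize}
By (L2) the weights $\alpha_i$ are non-zero and distinct, and $[\Loop,\Loop]=\Loop$. A \emph{diagram automorphism} is a permutation of $I$ that preserves the Cartan matrix.

Degrees always refer to the principal grading $\Loop=\bigoplus_j\Loop_j$, in which $\deg e_i=1$ and $\deg f_i=-1$. Each $\Loop_j$ is finite-dimensional, and multiplication by $z^m$ is homogeneous of positive degree. We write $\Loop_{\ge k}$ and $\Loop_{\le k}$ for the sums of the $\Loop_j$ with $j\ge k$ and $j\le k$. From (L1) we get
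\begin{equation}\label{eq:perp}
\Loop_{\ge k}^\perp=\Loop_{\ge1-k},\qquad \h=(\N_++\N_-)^\perp,\qquad \Loop_{\pm1}=\N_\pm\cap[\N_\mp,\N_\mp]^\perp .
\end{equation}

Put $\B_\pm\coloneqq\h\add\N_\pm$. For $S\subsetneq I$ put $\p^S_\pm\coloneqq\fl^S+\B_\pm=\fl^S\add\fu^S_\pm$, where $\fu^S_\pm$ is the sum of the root spaces of $\N_\pm$ outside $\fl^S$. Then $\fu^S_\pm$ is an ideal of $\p^S_\pm$ orthogonal to $\p^S_\pm$. Hence the projection $\pi^S\colon\p^S_\pm\to\fl^S$ is a homomorphism that preserves $B$.

We use three groups of regular equivalences. The group $G^S$ is generated by the $e^{\ad x}$ with $x$ a root vector in $\fl^S$; it preserves $\fl^S$ and $\fu^S_\pm$. The group $U$ is generated by the $e^{\ad x}$ with $x$ a real root vector in $\N_+$; it preserves $\B_+$ and every $\p^S_+$. The group $\mathcal N$ is generated by the $n_i$.

\section{The standard structure and its twists}

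The standard structure is the $1$-cocycle $\delta_0\colon\Loop\to\Loop\ot\Loop$ with
\[
\delta_0(\h)=0,\qquad\delta_0(e_i)=\tfrac12h_i\wedge e_i,\qquad\delta_0(f_i)=\tfrac12h_i\wedge f_i .
\]
In this section we express its twists and their equivalences through linear operators on $\Loop$.

\subsection{Operator form}

For a linear map $R\colon\Loop\to\Loop$ put
\[
W_R\coloneqq\{((R-1)x,Rx)\mid x\in\Loop\}=\{(a,b)\in\Loop\times\Loop\mid Ra=(R-1)b\}.
\]
We call $R$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $R+R^*=1$; equivalently, $B(a,a')=B(b,b')$ for all $(a,b),(a',b')\in W_R$;
\item[(A2)] $W_R$ is a subalgebra of $\Loop\times\Loop$; equivalently, for all $x,y\in\Loop$,
\[
D_R(x,y)\coloneqq[Rx,Ry]-R\big([Rx,y]+[x,Ry]-[x,y]\big)=0;
\]
\item[(A3)] for some $N\geq1$ we have $R=0$ on $\Loop_{\ge N}$ and $R=1$ on $\Loop_{\le-N}$.
\end{itemize}
Let $R_0$ act as $0$, $\frac12$, $1$ on $\N_+$, $\h$, $\N_-$ respectively. It is admissible, with $W_{R_0}=(\N_+\times\N_-)\add\{(-h,h)\mid h\in\h\}$. Define an injective map $\Psi\colon\Loop\ot\Loop\to\operatorname{End}(\Loop)$ by $\Psi(a\ot b)\coloneqq B(b,-)a$, and put $R_t\coloneqq R_0+\Psi(t)$.

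\begin{lemma}\label{lem:operator}
A tensor $t\in\Loop\ot\Loop$ is a classical twist of $\delta_0$ if and only if $R_t$ is admissible. Moreover,
\begin{equation}\label{eq:delta}
\Psi(\delta_t(x))=[\ad x,R_t]\qquad\text{for all }x\in\Loop.
\end{equation}
\end{lemma}

\begin{proof}
Invariance of $B$ gives $\Psi([x\ot1+1\ot x,t])=[\ad x,\Psi(t)]$. So both sides of \eqref{eq:delta} are $1$-cocycles, and it suffices to compare them for $t=0$ on generators. The operator $[\ad e_i,R_0]$ sends $h\in\h$ to $-\frac12\alpha_i(h)e_i$, sends $f_i$ to $\frac12h_i$, and kills all other root spaces. It therefore equals $\Psi(\frac12h_i\wedge e_i)$. The computation for $f_i$ is analogous.

Condition (A3) holds for every $t$, and (A1) holds exactly when $t$ is skew-symmetric. Assume this. Then $T\coloneqq\Psi(t)$, $J_0\coloneqq R_0-\frac12$ and $J\coloneqq J_0+T$ are skew-adjoint. In terms of the alternating form $\omega(x,y,w)\coloneqq B([x,y],w)$ we have
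\begin{align*}
B(\CYB(t),x\ot y\ot w)&=\textstyle\sum_{\rm cyc}\omega(Tx,Ty,w),\\
B((\delta_0\ot1)t,x\ot y\ot w)&=B([\ad(Tw),J_0]y,x)=-\omega(x,J_0y,Tw)-\omega(J_0x,y,Tw),\\
B(D_{R_t}(x,y),w)&=\textstyle\sum_{\rm cyc}\omega(Jx,Jy,w)+\frac14\omega(x,y,w),
\end{align*}
where the sums run over the cyclic permutations of $x,y,w$. Expand $J=J_0+T$ in the last line. The terms without $T$ cancel because $D_{R_0}=0$, and the remaining terms give
\[
B(D_{R_t}(x,y),w)=B\big(\CYB(t)-\Alt((\delta_0\ot1)t),\,x\ot y\ot w\big).
\]
Thus (A2) is equivalent to \eqref{eq:twist}.
\end{proof}

\subsection{Regular equivalence}

A regular equivalence preserves $B$, by \eqref{eq:killing}. It changes degrees by a bounded amount, since $\Loop$ is generated over $O$ by finitely many homogeneous elements. Hence conjugation by a regular equivalence preserves admissibility.

\begin{lemma}\label{lem:equivalence}
Let $s,t$ be classical twists and $\phi$ a regular equivalence. Then $\delta_t\phi=(\phi\ot\phi)\delta_s$ if and only if $R_t=\phi R_s\phi^{-1}$.
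\end{lemma}

\begin{proof}
We have $\Psi((\phi\ot\phi)p)=\phi\Psi(p)\phi^{-1}$ for every tensor $p$. By \eqref{eq:delta}, the first identity therefore says that $A\coloneqq R_t-\phi R_s\phi^{-1}$ commutes with $\ad\Loop$. This forces $A=0$. Indeed, $A$ vanishes in large degrees, so for $x,y\in\Loop$ and large $k$,
\[
A[x,y]=A[z^{-km}x,z^{km}y]=[z^{-km}x,A(z^{km}y)]=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:diagram}
Let $\vartheta$ be a diagram automorphism and let $\lambda_i\in\CC^*$, $i\in I$. There are $\lambda\in\CC^*$ and a regular equivalence $\phi$ with
\[
\phi e_i=\lambda\lambda_ie_{\vartheta(i)},\qquad\phi f_i=(\lambda\lambda_i)^{-1}f_{\vartheta(i)},\qquad\phi h_i=h_{\vartheta(i)}.
\]
\end{lemma}

\begin{proof}
By (L2) there is a $\CC$-linear automorphism $\psi$ with $\psi e_i=\lambda_ie_{\vartheta(i)}$ and $\psi f_i\in\CC f_{\vartheta(i)}$. The invertible operator $A\coloneqq z^{-m}\psi^{-1}z^m\psi$ preserves degrees and commutes with $\ad\Loop$. Since the $\alpha_i$ are distinct, each $e_i$ is an eigenvector of $A$. The eigenspaces of $A$ are ideals. An ideal containing $e_i$ contains $h_i$, $f_i$, and $e_j$ for every neighbour $j$ of $i$, so it is all of $\Loop$. Hence $A$ is a scalar $c\ne0$.

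Let $d>0$ be the degree of multiplication by $z^m$. Choose $\lambda$ with $\lambda^d=c$, and let $\mu$ act on $\Loop_j$ by $\lambda^j$. Then $\phi\coloneqq\psi\mu$ satisfies $\phi^{-1}z^m\phi=c\lambda^{-d}z^m=z^m$, so it is a regular equivalence. The formula for $\phi e_i$ is clear, and the other two follow because $\phi$ preserves $B$ and brackets.
\end{proof}

In particular, $h_i\mapsto h_{\vartheta(i)}$ defines an isometry of $\h$, which we also denote by $\vartheta$.

\section{The classification theorem and its parabolic version}\label{sec:main}

Let $C_\h\in\h\ot\h$ be the tensor dual to $B|_\h$. A \emph{BD quadruple} $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$ consists of subsets $\Gamma_1,\Gamma_2\subsetneq I$, a bijection $\gamma\colon\Gamma_1\to\Gamma_2$ and a tensor $t_\h\in\h\wedge\h$ such that, for all $i,j\in\Gamma_1$,
\begin{itemize}
\item[(Q1)] $B(h_{\gamma(i)},h_{\gamma(j)})=B(h_i,h_j)$;
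\item[(Q2)] $\gamma^k(i)\notin\Gamma_1$ for some $k\geq1$;
\item[(Q3)] $(\alpha_{\gamma(i)}\ot1+1\ot\alpha_i)(t_\h+C_\h/2)=0$.
\end{itemize}
If $R$ is any operator that equals $\frac12+\Psi(t_\h)$ on $\h$, then (Q3) reads $(1-R)h_{\gamma(i)}+Rh_i=0$, that is,
\begin{equation}\label{eq:Q3}
(h_i,h_{\gamma(i)})\in W_R .
\end{equation}

By (Q1), the assignment $e_i\mapsto e_{\gamma(i)}$, $f_i\mapsto f_{\gamma(i)}$ defines an isomorphism $\theta_\gamma\colon\mathfrak S^{\Gamma_1}\to\mathfrak S^{\Gamma_2}$. It preserves $B$, because it does so on a Cartan subalgebra. Hence
\[
\theta_Q^+\coloneqq\theta_\gamma\pi^{\Gamma_1}\colon\N_+\to\N_+
\qquad\text{and}\qquad
\theta_Q^-\coloneqq\theta_\gamma^{-1}\pi^{\Gamma_2}\colon\N_-\to\N_-
\]
are mutually adjoint Lie algebra endomorphisms. They are nilpotent by (Q2). For each positive root $\beta$ of $\mathfrak S^{\Gamma_1}$ choose root vectors $b_{\pm\beta}$ with $B(b_\beta,b_{-\beta})=1$, and put
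\begin{equation}\label{eq:tQ}
t_Q\coloneqq t_\h+\sum_{\beta}\sum_{j\ge1}b_{-\beta}\wedge(\theta_Q^+)^j(b_\beta).
\end{equation}
We abbreviate $\delta_{t_Q}$ and $R_{t_Q}$ to $\delta_Q$ and $R_Q$. Summing geometric series gives
\begin{equation}\label{eq:RQ}
R_Q|_{\N_+}=\theta_Q^+(\theta_Q^+-1)^{-1},\qquad R_Q|_\h=\tfrac12+\Psi(t_\h),\qquad R_Q|_{\N_-}=(1-\theta_Q^-)^{-1}.
\end{equation}

\begin{lemma}\label{lem:tQ}
The tensor $t_Q$ is a classical twist of $\delta_0$.
\end{lemma}

\begin{proof}
Since $t_Q$ is skew-symmetric, only (A2) has to be checked. By \eqref{eq:RQ}, the space $W\coloneqq W_{R_Q}$ is spanned by $W_\h\coloneqq W\cap(\h\times\h)$, the pairs $(x,\theta_Q^+x)$ with $x\in\N_+$, and the pairs $(\theta_Q^-y,y)$ with $y\in\N_-$. Together with \eqref{eq:Q3} this gives
\[
W=(\fu_+^{\Gamma_1}\times\fu_-^{\Gamma_2})\add\big(\operatorname{graph}(\theta_\gamma)+W_\h\big).
\]
For $(a,b)\in W_\h$ and $i\in\Gamma_1$ we have $\alpha_i(a)=\alpha_{\gamma(i)}(b)$, by (A1) and \eqref{eq:Q3}. So the abelian algebra $W_\h$ normalizes the graph, and the second summand is a subalgebra of $\p_+^{\Gamma_1}\times\p_-^{\Gamma_2}$. The first summand is an ideal of this product. Hence $W$ is a subalgebra.
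\end{proof}

Here are the precise forms of Theorems~\ref{thm:A} and~\ref{thm:B}. They are Theorems 4.1 and 4.2 of \cite{AM}, and both are proved in Section~\ref{sec:proof}. Note that $t_Q\in\p^S_+\ot\p^S_+$ whenever $\Gamma_1\subseteq S$, by \eqref{eq:tQ}.

\begin{theorem}[Classification of twists]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $t$ is a classical twist of $\delta_0$, then $\delta_t\phi=(\phi\ot\phi)\delta_Q$ for some regular equivalence $\phi$ and some BD quadruple $Q$.
\item Let $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$ and $Q'$ be BD quadruples. Then $\delta_Q$ and $\delta_{Q'}$ are regularly equivalent if and only if, for some diagram automorphism $\vartheta$,
\[
Q'=\vartheta(Q)\coloneqq\big(\vartheta(\Gamma_1),\vartheta(\Gamma_2),\vartheta\gamma\vartheta^{-1},(\vartheta\ot\vartheta)t_\h\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Parabolic version]\label{thm:parabolic}
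Let $S\subsetneq I$.
\begin{enumerate}
\item If the twist $t$ lies in $\p^S_+\ot\p^S_+$, then in Theorem~\ref{thm:main}(1) one can take $\phi(\p^S_+)=\p^S_+$ and $\Gamma_1\subseteq S$.
\item A regular equivalence between $\delta_Q$ and $\delta_{Q'}$ permutes the lines $\CC e_i$ by a diagram automorphism $\vartheta$. It preserves $\p^S_+$ if and only if $\vartheta(S)=S$.
\end{enumerate}
\end{theorem}

\section{Lie-theoretic proof of the classification theorem}\label{sec:proof}

\subsection{Two subalgebras attached to a twist}

Call a subalgebra $K\subseteq\Loop$ \emph{positive} if $\Loop_{\ge N}\subseteq K^\perp\subseteq K$ for some $N\geq1$ and $K/K^\perp$ is solvable. Here $K^\perp$ is an ideal of $K$ by invariance of $B$. \emph{Negative} subalgebras are defined in the same way, with $\Loop_{\le-N}$ in place of $\Loop_{\ge N}$. Regular equivalences preserve both properties.

Let $R$ be admissible. By (A3) the operator $R(R-1)$ has finite rank, so $R$ is annihilated by a non-zero polynomial. Thus, for large $k$,
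\[
\Loop=E_0\add E\add E_1,\qquad E_0\coloneqq\ker R^k,\qquad E_1\coloneqq\ker(R-1)^k,
\]
where $E$ is the sum of the other generalized eigenspaces. The space $E$ lies in $\im R(R-1)$, so it is finite-dimensional. Put
\begin{align*}
K_+&\coloneqq E_0\add E=\im(R-1)^k,&\theta_+&\coloneqq R(R-1)^{-1}\colon K_+\to K_+,\\
K_-&\coloneqq E_1\add E=\im R^k,&\theta_-&\coloneqq(R-1)R^{-1}\colon K_-\to K_-.
\end{align*}
Clearly $K_++K_-=\Loop$. Replacing $R$ by $\phi R\phi^{-1}$ replaces $K_\pm$ by $\phi K_\pm$.

\begin{lemma}\label{lem:K}
The space $K_+$ is a positive subalgebra and $K_-$ is a negative one. The map $\theta_\pm$ is a Lie algebra endomorphism of $K_\pm$, and it is nilpotent on $K_\pm^\perp$.
\end{lemma}

\begin{proof}
If $\fa$ is an $R$-stable subalgebra, then $W_R\cap(\fa\times\fa)=\{((R-1)x,Rx)\mid x\in\fa\}$ is a subalgebra. Its projections $(R-1)\fa$ and $R\fa$ are therefore $R$-stable subalgebras too. By iteration, $K_+$ and $K_-$ are subalgebras. The graph of $\theta_+$ is the subalgebra $W_R\cap(K_+\times K_+)$, so $\theta_+$ is a homomorphism.

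On the subalgebra $E=K_+\cap K_-$ both $\theta_+$ and $\theta_+-1=(R-1)^{-1}$ are invertible. So $E$ is solvable by Lemma~\ref{lem:fixed}. Since $(R-1)^*=-R$, we have $K_+^\perp=\ker R^k=E_0$. This space contains $\Loop_{\ge N}$, the map $\theta_+$ is nilpotent on it, and $K_+/E_0\cong E$. The same argument applies to $K_-$.
\end{proof}

\subsection{Conjugation into opposite Borel subalgebras}

A positive subalgebra $K$ lies in $\Loop_{\ge N}^\perp=\Loop_{\ge1-N}$, so
\[
d_+(K)\coloneqq\dim K/(K\cap\B_+)
\]
is finite. For a negative subalgebra we define $d_-(K)$ using $\B_-$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:descent}
Let $K$ be a positive subalgebra. For $S\subsetneq I$ put $K^S\coloneqq\pi^S(K\cap\p^S_+)\subseteq\fl^S$.
\begin{enumerate}
\item The algebra $K^S$ is solvable.
\item If $d_+(K)>0$, there is $S\subsetneq I$ such that $d_+(gK)<d_+(K)$ for every $g\in G^S$ with $gK^S\subseteq\B_+$.
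\end{enumerate}
The same holds for negative subalgebras, with all signs reversed.
\end{lemma}

\begin{proof}
\emph{1.} Let $x\in\Loop_{(\alpha,k)}$ and $y\in\Loop_{(\beta,l)}$ lie in $\fl^S$. If $\kappa(x(1),y(1))\neq0$, then $\alpha+\beta=0$, and hence $k+l=0$ because the $\alpha_i$, $i\in S$, are linearly independent. Thus $B|_{\fl^S}$ is the trace form of the representation $x\mapsto\ad x(1)$ on $\g$. This representation is faithful, since $B|_{\fl^S}$ is non-degenerate. The ideal $\pi^S(K^\perp\cap\p^S_+)$ of $K^S$ is isotropic, so it is solvable by (F1). The quotient of $K^S$ by this ideal is a subquotient of $K/K^\perp$, so it is solvable as well.

\emph{2.} We first find an element of $K$ whose lowest component has degree $-1$. Since $K\not\subseteq\B_+=\N_+^\perp$, the subalgebra
\[
\fa\coloneqq K^\perp\cap\N_+=(K+\B_+)^\perp
\]
is smaller than $\N_+$. Its projection to $\Loop_1$ is not onto. Otherwise iterated brackets would give $\fa+\Loop_{\ge N}=\N_+$, whereas $\Loop_{\ge N}\subseteq\fa$. So some non-zero $\Lambda=\sum_ic_if_i\in\Loop_{-1}$ is orthogonal to $\fa$. Now $K+\B_+$ lies between $\Loop_{\ge N}$ and $\Loop_{\ge1-N}$, and $B$ induces a non-degenerate form on the finite-dimensional space $\Loop_{\ge1-N}/\Loop_{\ge N}$. Hence $\fa^\perp=K+\B_+$, and there is an element
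\[
x\in K\cap(\Lambda+\B_+).
\]

Put $S\coloneqq\{i\mid c_i\ne0\}$. We claim that $S\neq I$. Otherwise $\Lambda'\coloneqq\sum_ia_ic_i^{-1}e_i$ satisfies
\[
[\Lambda',\Lambda]=\sum_ia_ih_i=0,\qquad B(\Lambda',\Lambda)=\sum_ia_i\neq0 .
\]
So $\ad\Lambda$ commutes with $\ad\Lambda'$, and their product has non-zero trace by \eqref{eq:killing}. Hence $\ad\Lambda$ is not nilpotent. As $\Loop$ is finitely generated over $O$, there is a homogeneous $y$ with $(\ad\Lambda)^jy\neq0$ for all $j$. After multiplying by a power of $z^m$ we may assume that $y\in\Loop_{\ge N}\subseteq K$. Then $(\ad x)^jy$ lies in $K$ and has the non-zero component $(\ad\Lambda)^jy$ in degree $\deg y-j$. For large $j$ this contradicts $K\subseteq\Loop_{\ge1-N}$, which proves the claim.

Since $x\in\p^S_+\setminus\B_+$, the space $K\cap\p^S_+$ is strictly larger than $K\cap\B_+$. If $g\in G^S$ and $gK^S\subseteq\B_+$, then $g(K\cap\p^S_+)\subseteq gK^S+\fu^S_+\subseteq\B_+$. Therefore
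\[
d_+(gK)\le\dim K/(K\cap\p^S_+)<d_+(K).
\]
For negative subalgebras, exchange $e_i$ with $f_i$ and reverse the degrees.
\end{proof}

\begin{lemma}\label{lem:conjugation}
Let $K_+$ be a positive and $K_-$ a negative subalgebra with $K_++K_-=\Loop$.
\begin{enumerate}
\item There is a regular equivalence $g$ with $gK_+\subseteq\B_+$.
\item If $K_+\subseteq\B_+$, there is $u\in U$ with $uK_+\subseteq\B_+$ and $uK_-\subseteq\B_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} By Lemma~\ref{lem:descent} and (F2), we can lower $d_+(K_+)$ until it is zero.

\emph{2.} Choose $n\in\mathcal N$ and $u\in U$ such that $K\coloneqq nuK_-$ has the least possible $d_-(K)$. Suppose that $d_-(K)>0$, and take $S$ as in Lemma~\ref{lem:descent}. By (L4), the subalgebra $\fb'\coloneqq\fl^S\cap n\B_+$ is the sum of $\h$ and one out of each pair of opposite root spaces of $\fl^S$. So it is a Borel subalgebra of $\fl^S$. Apply (F2) with this $\fb'$ and with $\fb=\fl^S\cap\B_-$. We obtain $n'u'\in G^S$ mapping $K^S$ into $\B_-$, where $n'\in\mathcal N$ and $u'$ is a product of exponentials of root vectors in $\fb'$. Then $n^{-1}u'n\in U$, so
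\[
n'u'\cdot nu=(n'n)\cdot(n^{-1}u'n)u\in\mathcal NU .
\]
But $d_-(n'u'K)<d_-(K)$, contrary to the choice of $n$ and $u$.

Hence $uK_-\subseteq n^{-1}\B_-$. Also $uK_+\subseteq\B_+$, so $\B_++n^{-1}\B_-=\Loop$. Now $n^{-1}\B_-$ is the sum of $\h$ and one out of each pair of opposite root spaces, and by the last equality every negative root space occurs in it. Thus $n^{-1}\B_-=\B_-$.
\end{proof}

\subsection{Reading off the quadruple}

\begin{lemma}\label{lem:triangular}
Let $R$ be admissible with $K_\pm\subseteq\B_\pm$. Then $[K_\pm,K_\pm]=\N_\pm$, and $R$ preserves $\N_+$, $\h$ and $\N_-$. Moreover, there are a BD quadruple $(\Gamma_1,\Gamma_2,\gamma,t_\h)$ and scalars $c_i\in\CC^*$ such that
\[
R|_\h=\tfrac12+\Psi(t_\h),\qquad
\theta_+e_i=\begin{cases}c_ie_{\gamma(i)},&i\in\Gamma_1,\\0,&i\notin\Gamma_1.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\N_\pm=\B_\pm^\perp\subseteq K_\pm^\perp\subseteq K_\pm$, so $K_\pm=(K_\pm\cap\h)\add\N_\pm$. No $\alpha_i$ vanishes on $K_\pm\cap\h$, for otherwise $h_i$ would lie in the isotropic space $K_\pm^\perp$. Hence $[K_\pm,K_\pm]=\N_\pm$. By Lemma~\ref{lem:K}, $\theta_\pm$ now restricts to a nilpotent endomorphism of $\N_\pm$. Since $R=-\sum_{j\ge1}\theta_+^j$ on $\N_+$ and $R=\sum_{j\ge0}\theta_-^j$ on $\N_-$, the operator $R$ preserves $\N_\pm$. By (A1) and \eqref{eq:perp} it preserves $\h$, and $R|_\h=\frac12+\Psi(t_\h)$ with $t_\h\in\h\wedge\h$.

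For $x\in\N_+$ and $y\in\N_-$ the pairs $(x,\theta_+x)$ and $(\theta_-y,y)$ lie in $W_R$. So $B(\theta_+x,y)=B(x,\theta_-y)$ by (A1). The homomorphism $\theta_-$ preserves $[\N_-,\N_-]$, and hence $\theta_+$ preserves $\Loop_1$ by \eqref{eq:perp}. Write $\theta_+e_i=\sum_jc_{ij}e_j$.

For $h\in\h$, the bracket of $((R-1)h,Rh)$ with $(e_i,\theta_+e_i)$ lies in $W_R\cap(\N_+\times\N_+)$, which is the graph of $\theta_+|_{\N_+}$. This means that
\[
\alpha_i((R-1)h)\,\theta_+e_i=[Rh,\theta_+e_i].
\]
If $c_{ij}\ne0$, it follows that $B(h_i,(R-1)h)=B(h_j,Rh)$ for all $h\in\h$. By (A1) this says $Rh_i=(R-1)h_j$, that is, $(h_i,h_j)\in W_R$. If also $c_{i'j'}\neq0$, then (A1) gives
\[
B(h_i,h_{i'})=B(h_j,h_{j'}).
\]
The left side is positive exactly when $i=i'$, and the right side exactly when $j=j'$. So the pairs $(i,j)$ with $c_{ij}\ne0$ form the graph of a bijection $\gamma\colon\Gamma_1\to\Gamma_2$ between subsets of $I$. We have just verified (Q1) and \eqref{eq:Q3}, which is (Q3). Nilpotency of $\theta_+$ on $\N_+$ gives (Q2), and (Q2) implies that $\Gamma_1$ and $\Gamma_2$ are proper.
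\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A1), an admissible operator that preserves $\N_+$, $\h$ and $\N_-$ is determined by its restrictions to $\N_+$ and $\h$. We use this in both parts.

\emph{1.} By Lemmas~\ref{lem:operator}, \ref{lem:K} and~\ref{lem:conjugation}, there are a regular equivalence $g$ and an element $u\in U$ such that $R\coloneqq(ug)R_t(ug)^{-1}$ satisfies $K_\pm\subseteq\B_\pm$. Let $Q$ and $c_i$ be given by Lemma~\ref{lem:triangular}. Since $\gamma$ has no cycles, we can choose $\lambda_i\in\CC^*$, $i\in I$, with $\lambda_i=c_i\lambda_{\gamma(i)}$ for $i\in\Gamma_1$. Let $\tau$ be the regular equivalence that Lemma~\ref{lem:diagram} provides for these scalars and $\vartheta=\mathrm{id}$. It fixes $\h$ pointwise and preserves every root space. The endomorphisms $\tau\theta_+\tau^{-1}$ and $\theta_Q^+$ of $\N_+$ agree on the generators $e_i$, so they are equal. By \eqref{eq:RQ} we get $\tau R\tau^{-1}=R_Q$. Thus $R_t=\phi R_Q\phi^{-1}$ for
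\begin{equation}\label{eq:phi}
\phi\coloneqq(\tau ug)^{-1},
\end{equation}
and Lemma~\ref{lem:equivalence} gives the assertion.

\emph{2.} Suppose that $Q'=\vartheta(Q)$. Take $\phi$ from Lemma~\ref{lem:diagram} with all $\lambda_i=1$. Then $\phi|_\h=\vartheta$, and $\phi\theta_Q^+\phi^{-1}=\theta_{Q'}^+$ as one sees on the $e_i$. So $\phi R_Q\phi^{-1}=R_{Q'}$, and the two structures are regularly equivalent.

Conversely, suppose that $\phi R_Q\phi^{-1}=R_{Q'}$ for a regular equivalence $\phi$. By \eqref{eq:RQ}, $R_Q$ is nilpotent on $\N_+$ and $R_Q-1$ is nilpotent on $\N_-$. Hence $K_\pm\subseteq\B_\pm$ for $R_Q$, and likewise for $R_{Q'}$. By Lemma~\ref{lem:triangular}, $[K_\pm,K_\pm]=\N_\pm$ for both operators, so $\phi$ preserves $\N_\pm$. By \eqref{eq:perp} it also preserves $\h$ and $\Loop_{\pm1}$. The lines $\CC e_i$ are the weight spaces of $\h$ in $\Loop_1$, and the $f_i$ form the basis of $\Loop_{-1}$ dual to the $e_i$. So there is a permutation $\vartheta$ of $I$ with
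\begin{equation}\label{eq:permutation}
\phi e_i\in\CC^*e_{\vartheta(i)},\qquad\phi f_i\in\CC^*f_{\vartheta(i)},\qquad\phi h_i=h_{\vartheta(i)}.
\end{equation}
It is a diagram automorphism because $\phi$ preserves $B$. Restricting $\phi R_Q\phi^{-1}=R_{Q'}$ to $\N_+$ gives $\phi\theta_Q^+\phi^{-1}=\theta_{Q'}^+$, so $Q'$ and $\vartheta(Q)$ have the same first three entries. Restricting it to $\h$ shows that their last entries agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
\emph{1.} If $t\in\p^S_+\ot\p^S_+$, then $K_+\subseteq\im(R_t-1)\subseteq\p^S_+$. By Lemma~\ref{lem:descent}(1) and (F2), the element $g$ in \eqref{eq:phi} can therefore be chosen in $G^S$. Then $g$, $u$ and $\tau$ all preserve $\p^S_+$, and so does $\phi$. It follows that $\im(R_Q-1)\subseteq\p^S_+$. For $i\in\Gamma_1$ we have $(f_i,f_{\gamma(i)})\in W_{R_Q}$, so $f_i\in\im(R_Q-1)$. Hence $i\in S$.

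\emph{2.} The first assertion is \eqref{eq:permutation}. Since $\p^S_+$ is generated by $\B_+$ and the $f_i$ with $i\in S$, the same formulas show that $\phi(\p^S_+)=\p^{\vartheta(S)}_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang--Baxter equation and a new proof of the Belavin--Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem{AB} R. Abedin and I. Burban, \emph{Algebraic geometry of Lie bialgebras defined by solutions of the classical Yang--Baxter equation}, Commun. Math. Phys. 387 (2021), 1051--1109.

\bibitem{AM} R. Abedin and S. Maximov, \emph{Classification of classical twists of the standard Lie bialgebra structure on a loop algebra}, J. Geom. Phys. 164 (2021), 104149; arXiv:2012.05679.

\bibitem{AMSZ} R. Abedin, S. Maximov, A. Stolin and E. Zelmanov, \emph{Topological Lie bialgebra structures and their classification over $\g[\![x]\!]$}, arXiv:2203.01105.

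\bibitem{BD1} A. Belavin and V. Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982), 159--180.

\bibitem{BD2} A. Belavin and V. Drinfeld, \emph{Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer (1991).

\bibitem{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955), 389--405.

\bibitem{BG} I. Burban and L. Galinat, \emph{Torsion free sheaves on Weierstrass cubic curves and the classical Yang--Baxter equation}, Commun. Math. Phys. 364 (2018), 123--169.

\bibitem{BuG} D. Burde and V. Gubarev, \emph{Rota--Baxter operators and post-Lie algebra structures on semisimple Lie algebras}, arXiv:1805.05104.

\bibitem{Dr} V. Drinfeld, \emph{Quantum groups}, Proc. Int. Congress of Mathematicians (Berkeley, 1986), 798--820.

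\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press (1978).

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer (1972).

\bibitem{Ja} N. Jacobson, \emph{A note on automorphisms of Lie algebras}, Pacific J. Math. 12 (1962), 303--315.

\bibitem{Kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press (1990).

\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{PK} D. Peterson and V. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Natl. Acad. Sci. USA 80 (1983), 1778--1782.

\bibitem{STS} M. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. 17 (1983), 259--272.

\bibitem{St} A. Stolin, \emph{On rational solutions of Yang--Baxter equation for $\mathfrak{sl}(n)$}, Math. Scand. 69 (1991), 57--80.

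\end{thebibliography}

\end{document}
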